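\documentclass[12pt]{article}
\usepackage{amssymb}
\title{Projective uniformization and universally Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Col}{{\rm Col}}
\newcommand{\res}{\upharpoonright}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\maketitle

We work in $ZFC$ and study three statements about the projective sets.
Real parameters are allowed throughout.

\bigskip
(1) All projective sets are Lebesgue measurable and have the Baire
property.

\bigskip
(2) Each projective relation on the reals is uniformized by some
projective function.

\bigskip
(3) Whenever $G$ is set-generic over $V$ and $H$ is set-generic over
$V[G]$, the models $V[G]$ and $V[G][H]$ agree on all projective
statements about reals of $V[G]$.

\bigskip
As in \cite{Sch}, $(RP)$ stands for (1) together with (2). The twelfth
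Delfino problem, which comes from Woodin's paper \cite{W}, asked whether
$(RP)$ yields Projective Determinacy. It does not, and its strength is
known; see \cite{Sch} and \cite{HS}.

\begin{thm}
(Steel, Woodin; Schindler) $(RP)$ can be forced over a core model with
infinitely many sufficiently strong cardinals. Conversely, if $(RP)$ holds
and the core model $K$ exists, then infinitely many cardinals are strong in
$J^K_{\omega_1}$.
\end{thm}

Recall from \cite{FMW} that $A$ is {\it universally Baire} if for every
$\lambda$ there are trees $T$, $U$ such that $A=p[T]$ and such that $T$ and
$U$ project to complements after forcing with $\Col(\omega,\lambda)$. By a
theorem of Woodin, collapsing infinitely many strong cardinals makes all
projective sets universally Baire and makes (3) true. The lower bounds in
\cite{H}, \cite{Sch}, \cite{HS} recover the strong cardinals, but not the
trees. Feng, Magidor, and Woodin asked how projective absoluteness is
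related to the universal Baireness of the projective sets
(\cite[Questions 1 and 7]{FMW}).

We show that the two are equivalent in the presence of uniformization. No
large cardinal hypothesis and no core model is used.

\begin{thm}\label{ub}
(a) If (3) holds and all $\Sigma^1_n$ relations have projective
uniformizations, then all $\Sigma^1_n$ sets are universally Baire.

(b) Assume (2). Then (3) holds if and only if all projective sets are
universally Baire.
\end{thm}

Statement (3) implies that every real has a sharp (see \cite{FMW}), and
then $\Sigma^1_3$ relations have projective uniformizations by the theorem
of Martin, Solovay, and Mansfield (see \cite[\S 15]{K}). Hence (3) alone
implies that all $\Sigma^1_3$ sets are universally Baire.

It follows that $(RP)$ always has the explanation it has in Steel's model.
A subset of $HC$ is called projective if it is definable over $(HC,\in)$
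from a parameter. Let $(T)$ say that there is no projective injection of
$\omega_1$ into the reals.

\begin{thm}\label{char}
Assume (2). The following are equivalent.

(a) $(RP)$.

(b) All projective sets have the Baire property, and $(T)$ holds.

(c) For each projective $A$ there is a transitive model $Q\subseteq HC$ of
$ZFC$, of height $\omega_1$, such that for all $\lambda<\omega_1$ there are
trees $T,U\in Q$ which project to complements in
$Q^{\Col(\omega,\lambda)}$ and satisfy $p[T]\subseteq A$ and
$p[U]\cap A=\emptyset$ in $V$.
\end{thm}

As an application, Solovay's theorem on subsets of $\omega_1$, which is
usually derived from determinacy, already follows from $(RP)$.

\begin{thm}\label{sol}
Assume $(RP)$. Then every projective $S\subseteq\omega_1$ is constructible
from a real, and it contains or avoids a club.
\end{thm}

These results fall short of the main open questions. We do not know
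whether (2) can be dropped from Theorem \ref{ub}(b). Nor do we decide
whether Projective Determinacy follows from (1) together with
$\Pi^1_{2n+1}$ uniformization for all $n$ (see \cite{CL}, \cite{HM}).

The closest earlier result known to us is Wilson's \cite{Wi}. He obtains
trees for $(\Pi^2_1)^{uB}$ formulas from two-step absoluteness, modulo
small forcing, below a measurable limit of Woodin cardinals. We use the
following coding lemma in place of a large cardinal. Its first half follows
the derivation of guessing models from $PFA$ by Viale and Wei\ss\
\cite{VW}, which rests on Baumgartner's specialization of trees with few
branches \cite{B}. The idea of turning a failure of reflection into a real
which collapses all countable ordinals goes back to Harrington and Shelah
\cite{HaSh} and to Schindler \cite{Rem}. Lemma \ref{term} and the model $Q$
are essentially from \cite{W}.

\bigskip
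Reals are subsets of $\omega$. An {\it operator} is a function $F$ on $HC$
such that $F(a)$ is always a subset of the transitive closure of $a$. Put
$$L^F[z]=L_{\omega_1}[B,z],\quad\mbox{where }B=\{(a,u):u\in F(a)\}.$$
This structure is closed under $F$. Since $\omega_1$ is regular, it
satisfies $ZFC^-$ in the language with $B$. If $F$ is projective, then so
are $L^F[z]$ and its canonical wellordering. In that case $(T)$ implies
that each of its elements has only countably many subsets in it, so that
$L^F[z]\models ZFC$.

For $X\prec H_\theta$ we write $\pi_X\colon\bar X\rightarrow X$ for the
inverse of the transitive collapse, and $\bar a$ for $\pi_X^{-1}(a)$.

\begin{lem}\label{code}
Let $F$ be an operator and let $\theta\geq\omega_2$ be regular. Suppose
that for stationarily many countable $X\prec H_\theta$ the set $\bar X$ is
not closed under $F$. Then some $\omega_1$-preserving generic extension
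contains a real $z$ such that $L^{F'}[z]$ has uncountably many reals, for
every operator $F'\supseteq F$ of that extension.
\end{lem}

{\sc Proof.} Write $H=H_\theta^V$. By pressing down, there are $a\in H$ and
a stationary set ${\cal S}$ of countable $X\prec H$ such that $a\in X$ and
$F(\bar a)\notin\bar X$. Let $D$ be the transitive closure of $a$, so that
${\cal P}(D)^V\subseteq H$. For $X\in{\cal S}$ let $d_X\subseteq D\cap X$
be the pointwise image of $F(\bar a)$ under $\pi_X$. Then

\bigskip
$(*)$ no $b\in X$ with $b\subseteq D$ satisfies $b\cap X=d_X$,

\bigskip\noindent
because such a $b$ would have $\bar b=F(\bar a)$.

Add a Cohen real, then force with $\Col(\omega_1,H)$, and call the result
$V_1$. There $CH$ holds, and we may fix a bijection
$h\colon\omega_1\rightarrow H$ with $h(0)=a$. This forcing has the
approximation property \cite{M}: if $b\subseteq D$ is in $V_1$ and
$b\cap c\in V$ for all countable $c\in V$, then $b\in V$. For
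$b\subseteq D$ let $\chi_b\in 2^{\omega_1}$ be the characteristic function
of $h^{-1}[b]$, and consider the tree
$${\cal T}=\{\chi_b\res\xi : b\in{\cal P}(D)^V,\ \xi<\omega_1\}.$$
By approximation, every uncountable branch of ${\cal T}$ in $V_1$ is given
by some $\chi_b$ with $b\in V$. So both ${\cal T}$ and its set of
uncountable branches have size at most $\aleph_1$.

List these branches without repetition as $\chi_{b_i}$, with $i$ ranging
over an ordinal $\leq\omega_1$. Choose a node $m_i$ on $\chi_{b_i}$ which
lies on no earlier branch, and let $B_i$ be the part of $\chi_{b_i}$ from
$m_i$ on. The sets $B_i$ are pairwise disjoint. Deleting all of the sets
$B_i\setminus\{m_i\}$ leaves a tree without uncountable chains. By
\cite{BMR}, the finite specializing functions on this tree form a c.c.c.\
forcing of size at most $\aleph_1$. Let $V_2$ be the extension by it.
Extend the generic specializing function to
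$e\colon{\cal T}\rightarrow\omega$ by making it constant on each $B_i$.
Then

\bigskip
$(**)$ two distinct comparable nodes with the same $e$-value belong to the
same $B_i$.

\bigskip\noindent
Indeed, replace each of the two nodes by $m_i$ if it lies in some $B_i$.
The results are comparable nodes of the specialized tree with the same
value, so they are equal.

The model $V_2$ satisfies $CH$ and is a proper extension of $V$. So
$E=\{\alpha:h[\alpha]\in{\cal S}\}$ is stationary in $V_2$. In $V_2$, fix
an injective enumeration $(r_\xi:\xi<\omega_1)$ of the reals, an
enumeration $(v_\xi:\xi<\omega_1)$ of ${\cal T}$ with $v_0=\emptyset$, and
surjections $c_\xi\colon\omega\rightarrow\xi$ for $0<\xi<\omega_1$. For a
node $v$ of length $\xi>0$ put $\hat v=\{n:v(c_\xi(n))=1\}$. The pair
$(\xi,\hat v)$ determines $v$. Club many limit ordinals $\alpha$ have the
following closure properties.

\bigskip
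(i) If $v\in{\cal T}$ has length in $(0,\alpha)$ and $\hat v=r_\eta$ for
some $\eta<\alpha$, then $v=v_\zeta$ for some $\zeta<\alpha$.

\bigskip
(ii) If $\zeta<\alpha$ and $v_\zeta\in B_i$, then $b_i\in h[\alpha]$.

\bigskip
(iii) If $\eta<\alpha$ and $r_\eta$ codes a wellordering, then its order
type is less than $\alpha$.

\bigskip\noindent
Shoot a club $C$ through the set of those $\alpha\in E$ which satisfy
(i)--(iii). This preserves $\omega_1$ and adds no reals \cite{BHK}. Call
the extension $V_3$. Fix $y\colon\omega_1\rightarrow HC$ such that, in a
uniform way, $y\res\alpha$ lists the relation
$\{(\xi,\eta)\in\alpha\times\alpha:h(\xi)\in h(\eta)\}$ and the objects
$r_\xi$, $c_\xi$, $v_\xi$, $e(v_\xi)$ for $\xi<\alpha$.

Let $\alpha\in C$ and $X=h[\alpha]$. From $y\res\alpha$ we can compute the
map $\pi_X^{-1}\circ h\res\alpha$, and in particular $\bar a$. With one
application of $F$ we then obtain the node
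$$u=\chi_{d_X}\res\alpha\in{\cal T},$$
since $u(\xi)=1$ iff $\pi_X^{-1}(h(\xi))\in F(\bar a)$. From $y\res\alpha$
and $u$ we now compute a real
$\rho_\alpha\notin\{r_\eta:\eta<\alpha\}$.

\bigskip
{\it Case 1.} For some $\xi<\alpha$, the node $u\res\xi$ is not among the
$v_\zeta$, $\zeta<\alpha$.

\bigskip
Take the least such $\xi$, let $v=u\res\xi$, and put $\rho_\alpha=\hat v$.
By (i), this real is as required.

\bigskip
{\it Case 2.} Otherwise.

\bigskip
Then $y\res\alpha$ lists $e(u\res\xi)$ for every $\xi<\alpha$. Let
$\xi_n=\sup\{\xi<\alpha:e(u\res\xi)=n\}$. We claim that $\xi_n<\alpha$. If
not, then by $(**)$ cofinally many proper initial segments of $u$ lie in a
single $B_i$. Thus $\chi_{b_i}\res\alpha=u$, that is, $b_i\cap X=d_X$. But
$b_i\in X$ by (ii), which contradicts $(*)$.

The $\xi_n$ are cofinal in $\alpha$. So $(n,k)\mapsto c_{\xi_n+1}(k)$ maps
$\omega\times\omega$ onto $\alpha$, and it gives a real $\rho_\alpha$ which
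codes a wellordering of type $\alpha$. By (iii), this real is as required.

\bigskip
It remains to add $z$. For a real $r=r_\eta$ let $\phi(r)$ be a real coding
$y\res\gamma$, where $\gamma$ is the least element of $C$ above $\eta$. Fix
a simply defined almost disjoint family of sets $a_{r,n}$, indexed by the
reals $r$ and the integers $n$. By almost disjoint coding \cite{JS}, a
c.c.c.\ forcing over $V_3$ adds a real $z$ such that for all reals
$r\in V_3$,
$$n\in\phi(r)\iff z\cap a_{r,n}\mbox{ is finite.}$$

In $V_3[z]$ define $\gamma_j\in C$ for $j<\omega_1$ as follows. The real
$\phi(\emptyset)$ codes $y\res\gamma_0$. The real $\phi(\rho_{\gamma_j})$
codes $y\res\gamma_{j+1}$. At limits take unions; as $C$ is closed, we stay
in $C$. The index of $\rho_{\gamma_j}$ in our enumeration of the reals lies
in $[\gamma_j,\gamma_{j+1})$, so these reals are pairwise distinct.

The recursion which produces $y\res\gamma_j$ and $\rho_{\gamma_j}$ uses
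only $z$, absolute operations, and values of $F$ at arguments from $V$. It
is therefore a $\Sigma_1$ recursion over $L^{F'}[z]$, for any
$F'\supseteq F$. So every $\rho_{\gamma_j}$ belongs to $L^{F'}[z]$.
\hfill $\square$

\bigskip
We apply this to operators which describe a function on generic reals. Let
$\PP\in HC$ be a partial order. The descending $\omega$-sequences in $\PP$
form a Polish space, and each of them generates a filter $G$. The phrase
``comeager many $G$'' refers to this space. For
$s\subseteq\PP\times\omega$ let
$s^G=\{n:\exists p\in G\ (p,n)\in s\}$. If $f$ is a projective function
from the reals to the reals, put
$$F_f(\PP,s)=\{(p,n): n\in f(s^G)\mbox{ for comeager many $G$ starting
with }p\}.$$
Formally we include $\PP\times\omega$ in the argument, and we give $F_f$
the value $\emptyset$ at all other arguments. Then $F_f$ is a projective
operator.

\begin{lem}\label{term}
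Assume that all projective sets have the Baire property. Let
$M\subseteq HC$ be a transitive model of $ZFC^-$ which is closed under
$F_f$. Let $\PP\in M$, and suppose that $M$ contains only countably many
subsets of $\PP\times\omega$. Then comeager many $G$ are $\PP$-generic over
$M$ and such that $M[G]$ is closed under $f$.
\end{lem}

{\sc Proof.} Fix $s$ and $n$. The set of $G$ with $n\in f(s^G)$ has the
Baire property. So comeager many $G$ either belong to it and lie in a basic
open set in which it is comeager, or avoid it and lie in a basic open set
in which it is meager. Hence $f(s^G)=F_f(\PP,s)^G$ for comeager many $G$.
Every real of a generic extension $M[G]$ is $s^G$ for some $s\in M$, and
there are only countably many such $s$ and countably many dense sets to
consider. \hfill $\square$

\bigskip
Let $n\geq 2$. If the $\Sigma^1_n$ relations have projective
uniformizations, then there is a total projective function $f$ which picks
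witnesses for all true statements $\exists y\,\psi(x,y)$, where $\psi$ is
$\Pi^1_j$ for some $j<n$. Every transitive model of $ZFC^-$ closed under
$f$ is then $\Sigma^1_n$ correct. We call $f$ a {\it $\Sigma^1_n$ Skolem
function}.

\bigskip
{\sc Proof of Theorem \ref{ub}.} (a) We may assume $n\geq 2$. We first
recall two standard consequences of (3).

All projective sets have the Baire property. For after collapsing
$2^{\aleph_0}$, comeager many reals $x$ are Cohen over $V$. By (3), a
projective statement about such an $x$ is decided in $V[x]$, hence by an
open set coded in $V$. So the set it defines has the Baire property in the
extension, and by (3) also in $V$.

Also, $(T)$ holds in every generic extension $V[G]$. A formula defining a
counterexample would still define one after the continuum of $V[G]$ is
collapsed. But by homogeneity all its values would lie in $V[G]$, whose
reals are now countable.

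Let $f$ be a $\Sigma^1_n$ Skolem function and let $F=F_f$. In any generic
extension the definition of $F$ defines a projective operator
$F'\supseteq F$, by (3). By $(T)$, no $L^{F'}[z]$ has uncountably many
reals there. So Lemma \ref{code} shows that, for every regular
$\theta\geq\omega_2$, club many countable $X\prec H_\theta$ have $\bar X$
closed under $F$.

Fix an infinite cardinal $\lambda$. Put $N=H_{\lambda^+}$,
$\mu=2^\lambda$, and $\theta=(2^\mu)^+$. Let $X$ be in our club, with
$\lambda\in X$.

\bigskip
{\it Claim.} For {\it every} $g$ which is
$\Col(\omega,\bar\lambda)$-generic over $\bar X$, the model $\bar X[g]$ is
$\Sigma^1_n$ correct.

\bigskip
Let $\Psi(N,\lambda)$ be the following statement.

\bigskip
There is a $g$ which is $\Col(\omega,\lambda)$-generic over $N$, and there
is a true $\Sigma^1_n$ statement about a real of $N[g]$ which fails in
$N[g]$.

\bigskip\noindent
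When $N$ is countable, this is $\Sigma^1_n$ in a code for $(N,\lambda)$. It
is false in $V^{\Col(\omega,\mu)}$. For any such $g$ is generic over $V$,
the models $N[g]$ and $V[g]$ have the same reals, and
$V^{\Col(\omega,\mu)}$ is a generic extension of $V[g]$, so that (3)
applies.

By Lemma \ref{term} there is a $g^*$, generic over $\bar X$ for
$\Col(\omega,\bar\mu)$, such that $\bar X[g^*]$ is $\Sigma^1_n$ correct. By
elementarity, $\Psi(\bar N,\bar\lambda)$ is false in $\bar X[g^*]$. Hence
it is false in $V$. So true $\Sigma^1_n$ statements hold in every
$\bar N[g]$. Applying this to the true $\Sigma^1_{n-1}$ statements, we see
that $\Sigma^1_n$ statements which hold in $\bar N[g]$ are true. As
$\bar N[g]$ and $\bar X[g]$ have the same reals, the Claim follows.

\bigskip
Now let $A=\{x:\varphi(x)\}$, where $\varphi$ is $\Sigma^1_n$. Fix a
function $k\colon H_\theta^{<\omega}\rightarrow H_\theta$ such that every
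countable $k$-closed set is in our club and contains $\lambda$ and the
parameter of $\varphi$. Let $T$ be the tree of attempts to find a real $x$
together with

\bigskip
-- an enumeration of a countable $k$-closed set $X$,

-- a descending sequence of conditions in $\Col(\omega,\lambda)\cap X$
which meets all dense open sets in $X$, and

-- a name $\tau\in X$ which this sequence evaluates to $x$, and such that
the first condition forces $\varphi(\tau)$.

\bigskip\noindent
Define $U$ in the same way from $\neg\varphi$. By the Claim,
$p[T]\subseteq A$ and $p[U]\cap A=\emptyset$. So the two projections are
disjoint in $V$, and hence in all generic extensions.

If $g$ is $\Col(\omega,\lambda)$-generic over $V$ and $x\in V[g]$, then
using conditions from $g$ we can build a branch for $x$ through $T$ if
$V[g]\models\varphi(x)$, and through $U$ otherwise. So in $V[g]$ the trees
project to the set defined by $\varphi$ and to its complement. By (3) and
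the absoluteness of wellfoundedness, $A=p[T]$ in $V$. This proves (a).

\bigskip
(b) One direction follows from (a). For the other, fix $n$, a $\Sigma^1_n$
Skolem function $f$, and a two-step iteration $\PP*\dot{\mathbb Q}$. For
each $j<\omega$ choose trees $T_j$, $U_j$ which project to
$\{x:j\in f(x)\}$ and to its complement, and which are complementing for a
collapse absorbing the iteration. Let $X\prec H_\theta$ be countable and
contain the iteration and the sequence of trees, with $\theta$ large.

We have $p[\bar T_j]\subseteq p[T_j]$ and $p[\bar U_j]\subseteq p[U_j]$. So
if $G*H$ is generic over $\bar X$, then both $\bar X[G]$ and
$\bar X[G][H]$ can compute $f$ on their reals from the collapsed trees.
Both are therefore $\Sigma^1_n$ correct, and they agree on $\Sigma^1_n$
statements about reals of $\bar X[G]$. By elementarity, this instance of
(3) holds in $V$. \hfill $\square$

\bigskip
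For a given $n$ and a given formula defining $f$, the proof of (a) uses (3)
only for formulas of bounded complexity. This includes the use of the Baire
property in Lemma \ref{term}.

\bigskip
{\sc Proof of Theorem \ref{char}.} That (a) implies (b) is shown in
\cite{W}.

Assume (c), and let $A$ and $Q$ be as there. Almost all reals are random
over $Q$, and comeager many are Cohen over $Q$. Take $T,U$ for a $\lambda$
so large that $\Col(\omega,\lambda)$ absorbs both forcings of $Q$. For a
random or Cohen real $x$ we have $x\in A$ iff $Q[x]\models x\in p[T]$. By
the forcing theorem, $A$ agrees with a Borel set on the random reals, and
likewise on the Cohen reals. This gives (a).

Now assume (b), and let $A$ be $\Sigma^1_n$, where $n\geq 2$. Fix a
$\Sigma^1_n$ Skolem function $f$, and a real $x$ which computes the
parameters of $A$ and $f$. Choose $m>n+1$ so large that the statement
``$f$ is a $\Sigma^1_n$ Skolem function'' is $\Sigma^1_m$, and that the
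proof of Theorem \ref{ub}(a) for $f$ needs (3) only for $\Sigma^1_m$
formulas. Let $f'$ be a $\Sigma^1_m$ Skolem function, let $F'=F_{f'}$, and
put
$$Q=L^{F'}[x].$$
By $(T)$, this is a model of $ZFC$. By Lemma \ref{term}, for each
$\PP\in Q$ comeager many $G$ make $Q[G]$ a $\Sigma^1_m$ correct model.
Taking $\PP$ trivial, we see that $Q$ itself is $\Sigma^1_m$ correct.

Let $\PP*\dot{\mathbb Q}\in Q$. The projection of descending sequences to
their first coordinates is continuous and open. So for comeager many $G*H$
both $Q[G]$ and $Q[G][H]$ are $\Sigma^1_m$ correct. Every condition belongs
to such a filter, so no condition forces the two models to disagree. Thus
$Q$ satisfies (3) for $\Sigma^1_m$ formulas.

The proof of Theorem \ref{ub}(a), carried out in $Q$, gives for each
$\lambda<\omega_1$ trees $T_\lambda,U_\lambda\in Q$. In $Q$ and in
$Q^{\Col(\omega,\lambda)}$ they project to the set with the definition of
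$A$ and to its complement.

We must check the inclusions in $V$. Choose $\lambda'$ at least as large as
the size of $T_\lambda$ in $Q$, and choose $g$, generic for
$\Col(\omega,\lambda')$, such that $Q[g]$ is $\Sigma^1_m$ correct. The
projections of $T_\lambda$ and $U_{\lambda'}$ are disjoint in $Q$, hence in
$Q[g]$. So $Q[g]\models p[T_\lambda]\subseteq A$. This is a $\Pi^1_{n+1}$
statement about a real code for $T_\lambda$, so it is true in $V$. The
argument for $U_\lambda$ is symmetric. \hfill $\square$

\bigskip
{\sc Proof of Theorem \ref{sol}.} Let $A$ be the set of reals coding an
ordinal in $S$, and let $Q$ be the model just constructed for $A$. For
infinite $\alpha<\omega_1$ let $M_\alpha$ consist of the sets in $Q$ whose
transitive closure has size at most $\alpha$ in $Q$. The map
$\alpha\mapsto M_\alpha$ is projective.

Fix $n$ much larger than the complexity of this map and of $A$. Let $P$ be
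the model which the previous proof gives for a universal $\Sigma^1_n$ set,
chosen to contain the parameters of $A$ and of the map. Let
$\kappa=((2^{\aleph_0})^+)^P$. Inside $P$ choose a large $\theta$ and some
$X\prec H_\theta$ such that $X$ has size $2^{\aleph_0}$, is closed under
$\omega$-sequences, and contains $\kappa$, the parameters, and the trees
for $\Col(\omega,\kappa)$, and such that $\alpha=X\cap\kappa$ is an
ordinal. Then $\pi=\pi_X$ has critical point $\alpha$, and
$\pi(\alpha)=\kappa$.

The collapsed trees embed into the original ones. So every
$\Col(\omega,\alpha)$-generic extension of $\bar X$ is $\Sigma^1_n$
correct. It therefore contains $M_\alpha$ and defines it correctly. By
using two mutually generic filters we get $M_\alpha\in\bar X$. The same
holds for $P$ and $M_\kappa$. Hence $\pi(M_\alpha)=M_\kappa$.

Write $M=M_\alpha$, and put
$${\cal U}=\{Z\in M\cap{\cal P}(\alpha):\alpha\in\pi(Z)\}.$$
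This is a normal $M$-ultrafilter, and it belongs to $P$. It is weakly
amenable. For if $\vec Z=(Z_\xi:\xi<\alpha)\in M$, then
$\{\xi<\alpha:\alpha\in\pi(\vec Z)_\xi\}$ is a subset of $\alpha$ in $Q$,
and so it is in $M$. Since $X$ is closed under $\omega$-sequences in $P$,
every countable subset of ${\cal U}$ in $P$ has nonempty intersection.

For $\xi<\alpha$ let $\dot w_\xi$ be the canonical
$\Col(\omega,\alpha)$-name for a real coding $\xi$. Let $T,U\in Q$ be the
trees for $A$ and $\alpha$. Over $Q$ it is forced that $\dot w_\xi\in p[T]$
if $\xi\in S$, and that $\dot w_\xi\in p[U]$ if $\xi\notin S$. In
particular $S\cap\alpha\in M$. Names for the required branches mention only
$\alpha$ many nodes. So after shrinking the trees and renaming their
ordinals, we may assume that $T$, $U$, and these names are in $M$. We still
have $p[T]\subseteq A$ and $p[U]\cap A=\emptyset$.

In $P$, take a countable transitive structure $(N_0,{\cal U}_0)$ and an
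elementary embedding $\sigma_0$ of it into $(M,{\cal U})$ whose range
contains $T$, $U$, and $S\cap\alpha$. Say $\sigma_0(S_0)=S\cap\alpha$. We
use the usual realization argument for countably complete, weakly amenable
ultrafilters (see \cite[\S 19]{K}). It shows that for $i<\omega_1^P$ the
$i$-th iterate $j_i\colon N_0\rightarrow N_i$ is wellfounded, and that
there is an elementary $\sigma_i\colon N_i\rightarrow M$ with
$\sigma_i\circ j_i=\sigma_0$. Let $\alpha_i$ be the $i$-th critical point.

We claim that $j_i(S_0)=S\cap\alpha_i$. Let $\xi<\alpha_i$, and pass to a
$\Col(\omega,\alpha_i)$-generic extension of $N_i$. If $\xi\in j_i(S_0)$,
then a code for $\xi$ is in the projection of $\sigma_i^{-1}(T)$. So it is
in $p[T]\subseteq A$, and $\xi\in S$. If $\xi\notin j_i(S_0)$, the same
argument with $U$ gives $\xi\notin S$.

Let $z\in P$ be a real coding $(N_0,{\cal U}_0,S_0)$. In $P$ it is true
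that all countable iterates are wellfounded and satisfy
$j_i(S_0)=S\cap\alpha_i$. By the choice of $n$, this statement about $z$ is
true in $V$ as well. Hence
$$S=\bigcup_{i<\omega_1}j_i(S_0)\in L[z].$$
Finally, $\alpha_i\in j_{i+1}(S_0)$ iff $S_0\in{\cal U}_0$. So the club
$\{\alpha_i:i<\omega_1\}$ is contained in $S$ or disjoint from $S$.

\bigskip
\hfill $\square$

\end{document}
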